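# Exact characterization of any number of two-level systems in a superconducting qubit from one two-tone map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one two-tone spectroscopy map of a fixed-frequency transmon determines the frequency, coupling strength, dissipation time and pure dephasing time of every two-level system (TLS) coupled to it. Within the standard Lindblad model, this holds for any number $N$ of TLSs, any drive amplitude, any measurement window, and all parameter values outside a set of measure zero. Without noise, $4N+5$ randomly placed pixels give all parameters exactly. The best reported method for extracting the four parameters from these maps, a convolutional neural network (CNN), treats $N=1$ and has sizable errors in both coherence times. With $n$ noisy pixels, a least-squares fit has mean squared error (MSE) $O(1/n)$ and asymptotically reaches the Cramér–Rao limit for Gaussian noise. For the uniform noise of the CNN benchmark, a minimax fit reaches the optimal order $1/n^2$. We also invert the stationary weak-drive response in closed form for every $N$. All results are analytic, and the constants in the noise bounds are not evaluated numerically.

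## I. Introduction

TLS defects limit the coherence of superconducting qubits. The harm done by a defect depends on four numbers, $\vec q=[\omega_{\rm TLS},g,T_{{\rm TLS},1},T^\varphi_{{\rm TLS},2}]$, which must be inferred from measurements on the qubit. This is hardest for fixed-frequency qubits, which cannot be tuned into resonance with the defect.

Mansikkamäki *et al.* [1] introduced a two-tone protocol for such qubits and trained a network to find the frequencies of two TLSs. Pathapati *et al.* [2] trained a CNN to predict all of $\vec q$ for one TLS and left several TLSs as an open problem. Their errors in the two coherence times remain large even without noise, which raises the question of whether the maps contain this information. Later work extracts TLS frequencies and loss strengths from tunable qubits [3], or detects TLSs through multilevel relaxation [4]. Bayesian estimation of several incoherent TLSs has been studied numerically [5], and Lindblad models have been fitted to processor data [6]. To our knowledge, none of these methods comes with a proof that it recovers $\vec q$.

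Identification through a probe also has a theoretical literature. It includes gateway methods [7] and realization methods that reduce time traces to polynomial equations [8,9]. The closest result is that of Chen, Cotler and Huang [10], who use algebraic geometry to prove generic identifiability of translation-invariant Hamiltonians from a thermal state and ideal probe operations. Recent Lindbladian learning algorithms include dissipation, but they prepare and measure all qubits [11,12]. In the present problem the defects are dissipative and hidden, and the action of the readout pulse depends on the unknown parameters.

In this work we solve the extraction problem for any number of TLSs, using the model and protocol of Refs. [1,2]. We first show that the map fixes three spectra of the undriven system. These leave only countably many candidate devices, and a scaling argument removes all but the true one.

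## II. Method

Section II A defines the data, Sec. II B reduces a map to three undriven signals, and Sec. II C defines the estimators.

### A. Data

Site $0$ is a three-level transmon with lowering operator $b_0=a$. Sites $k=1,\dots,N$ are TLSs. With $n_j=b_j^\dagger b_j$, $\hbar=1$ and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, the undriven generator is

$$
\begin{aligned}
\mathcal L_0\rho&=-i[\hat H,\rho]+\sum_{j=0}^N\big(\gamma_j\mathcal D[b_j]+\kappa_j\mathcal D[n_j]\big)\rho,\\
\hat H&=\sum_{j=0}^N\omega_jn_j-\frac U2n_0(n_0-1)+\sum_{k=1}^Ng_k(a^\dagger b_k+b_k^\dagger a).
\end{aligned}\tag{1}
$$

TLS $k$ has $\vec q_k=[\omega_k,g_k,1/\gamma_k,1/\kappa_k]$. All $d=4N+4$ parameters in Eq. (1) are unknown. They form a vector $\theta$ in the open cone $\Omega$ defined by $U,g_k,\gamma_j,\kappa_j>0$ and $\omega_1<\dots<\omega_N$.

A drive of frequency $\omega$ and amplitude $A=2\epsilon$ gives the rotating-frame generator

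$$
\mathcal L(\omega,\epsilon)=\mathcal L_0+i\omega\mathcal N+\epsilon V,\qquad \mathcal N\rho=\Big[\sum_jn_j,\rho\Big],\qquad V\rho=-i[a+a^\dagger,\rho].
$$

The system starts in the ground state $\rho_0=|v\rangle\langle v|$. Pulse A lasts a time $t$. Pulse B is a rectangular $\pi$-pulse of finite length $t_\pi$ and frequency $\omega_B$, phase-continuous with pulse A as in Ref. [1]. The map is

$$
P_\theta(\omega,t)={\rm Tr}\big[O\,e^{t_\pi\mathcal L(\omega_B,\pi/2t_\pi)}e^{t\mathcal L(\omega,\epsilon)}\rho_0\big]
={\rm Tr}\big[M\,e^{t\mathcal L(\omega,\epsilon)}\rho_0\big].\tag{2}
$$

The observable $O$ is either $n_0$ or the projector on transmon level 1, both of which appear in Ref. [2]. The effective readout operator $M$ depends on $\theta$.

The frequency $\omega_B$ is calibrated on the device and recorded. We allow any Borel calibration rule $\omega_B(\theta)$ that follows a common shift of the $\omega_j$ and a positive rescaling of $\theta$. The dressed qubit frequency is such a rule. At fixed $\omega_B$, the map is an entire function of $(\theta,\omega,t)$.

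The data are $\tilde P_i=P_\theta(u_i)+\delta P_i$ at $n$ pixels $u_i=(\omega,t)$ in a rectangular window $W$ of positive area. In Ref. [2], $\delta P_i$ is uniform with a width $w$ between 0.01 and 0.2.

### B. Reduced model

Let $|1\rangle$ and $|2\rangle$ be the excited transmon levels with all TLSs in their ground states. Put

$$
\Gamma_j=\tfrac12(\gamma_j+\kappa_j),\qquad z_j=\omega_j-i\Gamma_j,\qquad \zeta=2z_0-U-i\kappa_0 .
$$

By Eq. (1), $\mathcal L_0$ acts on three invariant spaces through three complex symmetric matrices.

1. On $|\psi\rangle\langle v|$ with one excitation in $\psi$, it acts as $-iH$. In the site basis $e_0=|1\rangle,e_1,\dots,e_N$, the nonzero entries are $H_{jj}=z_j$ and $H_{0k}=H_{k0}=g_k$.
2. With two excitations in $\psi$, it acts as $-iH_2$. The basis consists of $|2\rangle$ and the states $|jk\rangle$ with two different sites excited. The diagonal entries are $\zeta$ and $z_j+z_k$. The couplings are $\sqrt2g_k$ between $|2\rangle$ and $|0k\rangle$, and $g_k$ between $|0j\rangle$ and $|jk\rangle$.
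3. On $\varrho-({\rm Tr}\varrho)\rho_0$, with $\varrho$ a one-excitation block, it acts on $\varrho$ as

$$
\Lambda\varrho=-i(H\varrho-\varrho H^\dagger)+\sum_j\kappa_j\varrho_{jj}E_j,\qquad E_j=e_je_j^T.\tag{3}
$$

With $D=E_0-\rho_0$, define one signal for each space:

$$
\begin{aligned}
y_1(t)&={\rm Tr}\big[Me^{t\mathcal L_0}|1\rangle\langle v|\big],\\
y_2(t)&={\rm Tr}\big[Me^{t\mathcal L_0}|2\rangle\langle v|\big],\\
y_0(t)&=(\partial_t+\kappa_0)\,{\rm Tr}\big[Me^{t\mathcal L_0}D\big].
\end{aligned}\tag{4}
$$

**Lemma 1.** *For any $\epsilon\ne0$ and any operator $M$, the map on $W$ determines $y_0,y_1,y_2$. If a directional derivative of the map with respect to $\theta$ vanishes on $W$, so do the corresponding derivatives of the three signals.*

*Proof.* By analyticity the map is determined for all $(\omega,t)$. We expand in $x=1/\omega$ by a dissipative Schrieffer–Wolff transformation [13].

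Let $\Pi_k$ project on the eigenspace of $\mathcal N$ with integer eigenvalue $k$. For small $x$, the spectral projector $\Pi_k(x)$ of $i\mathcal N+x(\mathcal L_0+\epsilon V)$ for the eigenvalues near $ik$ is analytic in $x$. Hence $T=\sum_k\Pi_k(x)\Pi_k=1+xT_1+x^2T_2+\cdots$ converges, and $T_1$ has no block-diagonal part. It satisfies $T^{-1}\mathcal LT=i\omega\mathcal N+B(x)$, where $B=B_0+xB_1+\cdots$ commutes with $\mathcal N$. Therefore

$$
P=\sum_ke^{ik\omega t}f_k(x,t),\qquad f_k={\rm Tr}\big[MTe^{tB}\Pi_kT^{-1}\rho_0\big],\tag{5}
$$

with $f_k$ analytic in $x$ and $\theta$.

This finite sum determines each $f_k$. Suppose that such a sum vanishes, and fix $t>0$. Divide by the lowest power of $x$ present and take $\omega=(\phi+2\pi l)/t$ with $l\to\infty$. The limit is a nonzero trigonometric polynomial in $\phi$ that vanishes identically, which is impossible. The same argument applies to the $\theta$-derivatives of Eq. (5).

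Write $V=V_++V_-$, with $V_+=-i[a^\dagger,\cdot]$ and $V_-=-i[a,\cdot]$, so that $[\mathcal N,V_\pm]=\pm V_\pm$. The first two orders of $\mathcal LT=T(i\omega\mathcal N+B)$ are

$$
i[\mathcal N,T_1]+\mathcal L_0+\epsilon V=B_0,\qquad i[\mathcal N,T_2]+(\mathcal L_0+\epsilon V)T_1=T_1B_0+B_1 .
$$

With a superscript denoting the change in the eigenvalue of $\mathcal N$, they give

$$
B_0=\mathcal L_0,\quad T_1=i\epsilon(V_+-V_-),\quad T_2^{(\pm1)}=-\epsilon[\mathcal L_0,V_\pm],\quad T_2^{(2)}=-\tfrac12\epsilon^2V_+^2 .
$$

Since $T^{-1}=1-xT_1+x^2(T_1^2-T_2)+O(x^3)$, we obtain

$$
f_1=-\epsilon x\,y_1+O(x^2),\qquad f_2=\tfrac1{\sqrt2}\epsilon^2x^2\,y_2+O(x^3).
$$

For $\partial_tf_0$ we use $B\Pi_0T^{-1}\rho_0=\Pi_0T^{-1}\mathcal L\rho_0=\epsilon\Pi_0T^{-1}V\rho_0$. The term of order $x^0$ is zero. The term of order $x$ is also zero, because $V_+V_-\rho_0=V_-V_+\rho_0=D$. The coefficient of $\epsilon^2x^2$ is

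$$
\begin{aligned}
\big([\mathcal L_0,V_+]V_-+[\mathcal L_0,V_-]V_+\big)\rho_0
&=2\mathcal L_0D+i(HE_0-E_0H^\dagger)-2\Gamma_0\rho_0\\
&=(\mathcal L_0+\kappa_0)D .
\end{aligned}
$$

The last step uses $\mathcal L_0D=-i(HE_0-E_0H^\dagger)+\kappa_0E_0+\gamma_0\rho_0$. Thus $\partial_tf_0=\epsilon^2x^2y_0+O(x^3)$. ∎

We call a signal $y$ generated by an $r\times r$ matrix *complete* if its Hankel determinant $\det[y^{(i+j)}(0)]_{i,j=0}^{r-1}$ is nonzero. The Cayley–Hamilton theorem then gives a nonsingular linear system for the coefficients of the characteristic polynomial. A complete signal therefore fixes that polynomial, which depends smoothly on the derivatives of the signal. This is the standard step of realization theory [8].

Let $\Psi(\theta)$ list the real and imaginary parts of the coefficients of the characteristic polynomials of $H$, $H_2$ and $\Lambda$. It is a polynomial map.

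### C. Fitting procedure

Let $\Theta\subset\Omega$ be a compact set of candidate devices, such as the parameter ranges of Ref. [2]. We use the least-squares and minimax fits

$$
\theta_{\rm LS}\in\arg\min_{\theta'\in\Theta}\sum_i\big(\tilde P_i-P_{\theta'}(u_i)\big)^2,\qquad
\theta_{\rm MM}\in\arg\min_{\theta'\in\Theta}\max_i\big|\tilde P_i-P_{\theta'}(u_i)\big|.\tag{6}
$$

Neither needs training or knowledge of the noise level. Both use only the measured pixels. The continuation to large $\omega$ enters only the proofs.

## III. Results

**Theorem 1 (noise-free maps).** *Fix any $N\ge1$, $A\neq0$, $t_\pi>0$ and window $W$. For almost every $\theta\in\Omega$:*

*(i) No other $\theta'\in\Omega$, and no device with fewer TLSs, produces the same map on $W$.*

*(ii) The $d$ functions $\partial P_\theta/\partial\theta_i$ are linearly independent on $W$.*

*(iii) For almost every choice of $4N+5$ pixels, their values distinguish $\theta$ from every other point of $\Omega$.*

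*The same holds for almost every $\theta$ with $\omega_0$ fixed at any given value.*

**Theorem 2 (noisy maps).** *Let $\theta\in\Theta$ satisfy (i) and (ii), and let the $\delta P_i$ be independent. There is a constant $C$, independent of $n$ and of the noise level, such that the following holds on all sufficiently fine regular grids in $W$.*

*(a) If the $\delta P_i$ have mean zero and variance at most $\sigma^2$, then $\mathbb E|\theta_{\rm LS}-\theta|^2\le C\sigma^2/n$. For Gaussian noise of variance $\sigma^2$ and $\theta$ interior to $\Theta$, the fit is asymptotically normal with the Cramér–Rao covariance.*

*(b) If the $\delta P_i$ are uniform on $[-w/2,w/2]$, then $\mathbb E|\theta_{\rm MM}-\theta|^2\le Cw^2/n^2$. No estimator achieves a better order uniformly near $\theta$.*

The rates are bounded away from zero on $\Theta$, so the bounds carry over to the times $1/\gamma_k$ and $1/\kappa_k$. The theorems allow $g_k$ to exceed the detuning, lines to overlap, and TLS frequencies to lie outside the scanned range.

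Table I compares these results with Ref. [2]. By (iii) and Fubini's theorem, one random set of nine or more pixels gives zero noise-free MSE over the benchmark's parameter distribution. With noise, the MSE averaged over that distribution tends to zero as the grid is refined, by Theorem 2 and dominated convergence.

**Table I.** MSE for one TLS. The first three columns of values are quoted from Ref. [2]. The last two follow from Theorems 1 and 2, with a device-dependent constant in the last.

| Parameter | Perturbation theory | CNN, no noise | CNN, noise | This work, no noise | This work, uniform noise |
|---|---|---|---|---|---|
| $\omega_{\rm TLS}$ | $8.3\times10^{-4}$ | $3\times10^{-3}$ | $4\times10^{-3}$ | 0 | $O(w^2/n^2)$ |
| $g$ | $1.4\times10^{-2}$ | $1\times10^{-5}$ | $3\times10^{-5}$ | 0 | $O(w^2/n^2)$ |
| $T_{{\rm TLS},1}$ | not estimated | $4.7\times10^6$ | $6.6\times10^6$ | 0 | $O(w^2/n^2)$ |
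| $T^\varphi_{{\rm TLS},2}$ | not estimated | $1.6\times10^7$ | $1.9\times10^7$ | 0 | $O(w^2/n^2)$ |

Reference [2] does not state the units. If times are in ns, the noisy CNN has root-mean-square errors of 2.6 μs and 4.4 μs for the two times. Always guessing the midpoint of each range gives 2.7 μs and 5.6 μs.

### A. Noise-free maps

We first study the *ideal signals*, obtained from Eq. (4) with an instantaneous pulse B. They serve as a reference for the finite pulse. Here $M=m\otimes1$, with $m=R^\dagger OR$, $R=e^{-i\pi X/2}$ and $X=a+a^\dagger$. Since $X^3=3X$,

$$
R=1-\frac{i\mathsf s}{\sqrt3}X+\frac{\mathsf c-1}3X^2,\qquad \mathsf c=\cos\frac{\sqrt3\pi}2\approx-0.91,\quad \mathsf s=\sin\frac{\sqrt3\pi}2\approx0.41 .
$$

For $O=n_0$ and for the projector, respectively, the triple $(m_{01},m_{02},m_{11}-m_{00})$ is

$$
\Big(\frac{i\mathsf s(4-\mathsf c)}{3\sqrt3},\ \frac{\sqrt2(1-\mathsf c)^2}9,\ 1-\frac{4(1-\mathsf c)^2}9\Big),\qquad
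\Big(\frac{i\mathsf s\mathsf c}{\sqrt3},\ \frac{\sqrt2\,\mathsf s^2}3,\ \mathsf c^2-\frac{\mathsf s^2}3\Big).
$$

All entries are nonzero. The ideal signals $y_1,y_2,y_0$ are these three constants times $G$, $G_2$ and $(\partial_t+\kappa_0)p$, where

$$
G=(e^{-iHt})_{00},\qquad G_2=\langle2|e^{-iH_2t}|2\rangle,\qquad p=(e^{t\Lambda}E_0)_{00}.
$$

The function $G$ determines $\chi(\omega)=[(\omega-H)^{-1}]_{00}=-i\int_0^\infty e^{i\omega t}G\,dt$. A Schur complement gives the familiar self-energy formula

$$
\omega-\frac1{\chi(\omega)}=z_0+\sum_{k=1}^N\frac{g_k^2}{\omega-z_k}.\tag{7}
$$

Its constant term, poles and residues determine $H$. However, $H$ contains only the sums $\gamma_j+\kappa_j$. Part (c) of the next lemma separates the two rates.

**Lemma 2.** *For almost every $\theta\in\Omega$:*

*(a) The three ideal signals are complete.*

*(b) The derivative of $\Psi$ is injective at $\theta$, and the fiber $\{\theta'\in\Omega:\Psi(\theta')=\Psi(\theta)\}$ is countable.*

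*(c) No other point of this fiber has the same ideal signals.*

*Proof of (a).* Each Hankel determinant is a polynomial in $\theta$, so it suffices to find one point where it is nonzero. For a sum of exponentials with distinct exponents, the determinant is the product of the weights times a squared Vandermonde determinant.

Take the $g_k$ small and the other parameters generic, so that the eigenvalues are distinct. To leading order, the weights in $G$ are $1$ and $g_k^2/(z_k-z_0)^2$. Those in $G_2$ are the squares of

$$
1,\qquad\frac{\sqrt2g_k}{z_0+z_k-\zeta},\qquad
\frac{\sqrt2g_jg_k}{z_j+z_k-\zeta}\Big(\frac1{z_j-z_0}+\frac1{z_k-z_0}\Big).
$$

All are nonzero. For the third signal, set every $\kappa_j=0$. Then $p=|G|^2$ has $(N+1)^2$ distinct nonzero exponents with nonzero weights, and so does $\partial_tp$.

*Proof of (b).* The sign of $g_k$ can be absorbed in $b_k$, so $\Psi$ is a polynomial in the $g_k^2$ and the remaining parameters. Use these coordinates at a generic point with all $g_k=0$. The eigenvalues are simple there, so a tangent vector annihilated by the derivative of $\Psi$ leaves every eigenvalue unchanged to first order.

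Let $\tilde z_j$ be the eigenvalue of $H$ near $z_j$, and $\mu_k$ the eigenvalue of $H_2$ near $z_0+z_k$. Up to $O(g^4)$,

$$
\tilde z_0=z_0+\sum_{j\ge1}\frac{g_j^2}{z_0-z_j},\qquad
\tilde z_k=z_k+\frac{g_k^2}{z_k-z_0},\qquad
\mu_k=\tilde z_0+\tilde z_k+\frac{2g_k^2}{z_0+z_k-\zeta}.
$$

The last relation forces $\delta(g_k^2)=0$. The eigenvalues $z_j$ of $H$, $\zeta$ of $H_2$ and $-\gamma_j$ of $\Lambda$ then force all other variations to vanish. Hence some maximal minor of the Jacobian is a nonzero polynomial. The set $Z\subset\Omega$ on which the derivative is not injective is therefore null.

Since $\Psi$ is locally Lipschitz, $\Psi(Z)$ has zero $d$-dimensional Hausdorff measure. Off $Z$ the map is locally bi-Lipschitz, so $\Psi^{-1}(\Psi(Z))$ is null. Every fiber that avoids $Z$ consists of isolated points and is countable.

*Proof of (c).* The signal $G$ gives $H$. The derivative $G_2'(0)=-i\zeta$ then gives $U$ and $\kappa_0$. The third signal, together with $p(0)=1$, gives $p$. Only $\kappa=(\kappa_1,\dots,\kappa_N)$ remains.

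The entries of $H$ and $H^\dagger$ are linear in $\theta$, and we extend them linearly to $\theta\in\mathbb C^d$. Let $\mathcal C$ be the set of $\theta$ for which some $\kappa'\in\mathbb C^N$, $\kappa'\ne\kappa$, inserted in Eq. (3) at fixed $H$ and $H^\dagger$, gives a matrix $\Lambda'$ with the same characteristic polynomial and the same $p$. Equality of $p$ amounts to equality of finitely many derivatives at $t=0$. Thus $\mathcal C$ is the projection of a set defined by polynomial equations and inequations, and it is constructible by Chevalley's theorem. It follows that either $\mathcal C$ or its complement lies in the zero set of a nonzero polynomial. We exclude the second case.

Fix $\theta\in\Omega$ with the $2N$ numbers $\pm(\omega_k-\omega_0)$ distinct, and replace each $g_k$ by $\xi g_k$. We claim that the new point is outside $\mathcal C$ for all small $\xi>0$. Suppose instead that a vector $\kappa'$ exists along a sequence $\xi\to0$.

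These $\kappa'$ are bounded. For $r=1,\dots,N$, the bounded quantity ${\rm Tr}\,\Lambda^r={\rm Tr}\,\Lambda'^r$ equals $\sum_k\kappa_k'^r$ plus terms of lower degree in $\kappa'$. An unbounded subsequence would yield a unit vector in $\mathbb C^N$ whose first $N$ power sums vanish, contradicting Newton's identities. We may therefore assume that $\gamma_k'=2\Gamma_k-\kappa_k'$ converges to some $\gamma_k^\circ$, and that $(\kappa-\kappa')/|\kappa-\kappa'|$ converges to a unit vector $\nu$.

For large $|s|$, put $r_k(s)=[(s-\Lambda)^{-1}E_0]_{kk}$, and define $r'_k$ likewise with $\Lambda'$. The resolvent identity, the symmetry of $\Lambda$ and the equality of $p$ give

$$
\sum_{k=1}^N(\kappa_k-\kappa_k')\,r_k(s)\,r_k'(s)=0.\tag{8}
$$

To lowest order, population passes from site $0$ to site $k$ through the coherences $\varrho_{k0}$ and $\varrho_{0k}$. This gives

$$
r_k=\frac{\xi^2h_k(s)}{(s+\gamma_0)(s+\gamma_k)}+O(\xi^3),\qquad
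h_k=\frac{g_k^2}{s+i(z_k-\bar z_0)}+\frac{g_k^2}{s+i(z_0-\bar z_k)} .
$$

The same expansion holds for $r'_k$, uniformly for bounded $\kappa'$. Dividing Eq. (8) by $\xi^4|\kappa-\kappa'|$ and taking the limit yields

$$
\sum_k\frac{\nu_k\,h_k(s)^2}{(s+\gamma_k)(s+\gamma_k^\circ)}=0 .
$$

If $\nu_k\ne0$, term $k$ has at least a double pole at the nonreal point $s=-i(z_k-\bar z_0)$. Every other term has at most a simple pole there. Hence $\nu=0$, a contradiction, and the claim follows.

A polynomial that vanishes on the complement of $\mathcal C$ now vanishes for all small $\xi$, and hence at $\xi=1$. It thus vanishes on an open subset of $\Omega$ and is zero. So $\mathcal C$ lies in the zero set of a nonzero polynomial, and its real points form a null set. ∎

*Proof of Theorem 1.* Fix $\theta$ as in Lemma 2 and consider the devices $\lambda\theta$ with $\lambda>0$. The settings $A$, $t_\pi$ and $W$ stay fixed. Since $\mathcal L_0$ is linear in $\theta$, the propagator of pulse B is

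$$
\exp\Big[\lambda t_\pi\big(\mathcal L_0(\theta)+i\omega_B(\theta)\mathcal N\big)+\tfrac\pi2V\Big].
$$

The resulting readout operator $M_\lambda(\theta)$ is entire in $\lambda$ and equals $m\otimes1$ at $\lambda=0$. The same is true of $M_\lambda(\theta')$ for a candidate $\lambda\theta'$, whether the candidate uses the recorded $\omega_B$ or its own calibrated value.

Let $Y(\theta',\lambda;t)$ denote the three signals (4) of $\theta'$ with readout $M_\lambda(\theta')$. They equal the signals of the device $\lambda\theta'$ at time $t/\lambda$, apart from a factor $\lambda$ in $y_0$. At $\lambda=0$ they are the ideal signals. We discard two sets of values of $\lambda$.

- The Hankel determinants of $Y(\theta,\lambda;\cdot)$ are entire in $\lambda$ and nonzero at $\lambda=0$, by Lemma 2(a). We discard their countably many zeros.
- For each $\theta'\neq\theta$ in the countable fiber of $\theta$, Lemma 2(c) gives a time $t$ with $Y(\theta',0;t)\ne Y(\theta,0;t)$. We discard the countably many $\lambda$ with $Y(\theta',\lambda;t)=Y(\theta,\lambda;t)$.

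Take any remaining $\lambda$, and suppose that $\lambda\theta'$ has the same map as $\lambda\theta$. By Lemma 1 their signals agree. Completeness puts $\theta'$ in the fiber of $\theta$, and the second exclusion gives $\theta'=\theta$. A device with fewer TLSs is also ruled out, since its $y_1$ would have a vanishing Hankel determinant of size $N+1$. This proves (i) at $\lambda\theta$.

If a directional derivative of the map vanishes, Lemma 1 and completeness show that the same derivative of $\Psi$ vanishes. The direction is then zero by Lemma 2(b), which applies at $\lambda\theta$ because each component of $\Psi$ is homogeneous. This proves (ii) at $\lambda\theta$.

The set where (i) or (ii) fails is a projection of a Borel set and so is measurable. It meets almost every ray in a countable set, so it is null by Fubini's theorem. A common shift of the $\omega_j$ only translates the map in $\omega$. By analyticity, the exceptional set is invariant under such shifts, and it is therefore null on every slice of fixed $\omega_0$.

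For (iii) we use Sontag's dimension count [14]. For $\theta'\ne\theta$, the difference $P_{\theta'}-P_\theta$ is a nonzero analytic function of the pixel $u$. At each of its zeros, some $u$-derivative of order zero or higher vanishes and has nonzero $u$-gradient. The tuples $(\theta',u_1,\dots,u_{d+1})$ for which all pixel values agree thus lie in countably many manifolds of codimension $d+1$, that is, of dimension $2d+1$. Their projections to the $(2d+2)$-dimensional space of pixel positions form a null set. ∎

The count $4N+5$ is optimal to within one pixel. An analytic map from $\Omega$ to fewer than $d$ numbers has fibers of positive dimension through almost every point.

### B. Noisy maps

Once (i) and (ii) are known, the statistical arguments follow established lines [15,16].

*Proof of Theorem 2.* Consider the compact set of pairs $(\theta',e)$ with $\theta'\in\Theta$, $|e|=1$ and $\theta'-\theta=|\theta'-\theta|e$. On this set,

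$$
P_{\theta'}(u)-P_\theta(u)=|\theta'-\theta|\int_0^1e\cdot\nabla P_{\theta+s(\theta'-\theta)}(u)\,ds .
$$

The integral is continuous in $(\theta',e,u)$. It is not identically zero in $u$, by (i) when $\theta'\neq\theta$ and by (ii) when $\theta'=\theta$. Compactness gives a constant $c>0$ and rectangles $W_1,\dots,W_L\subset W$ such that, for each $\theta'\in\Theta$,

$$
|P_{\theta'}-P_\theta|\ge c\,|\theta'-\theta|\quad\text{throughout some }W_l .\tag{9}
$$

The difference has one sign on that rectangle. On fine grids, each $W_l$ contains at least $\beta n$ pixels for a fixed $\beta>0$.

(a) Put $\eta(\theta')=n^{-1}\sum_i\delta P_i\nabla P_{\theta'}(u_i)$ on a ball containing $\Theta$, and let $\Delta_i=P_{\theta_{\rm LS}}(u_i)-P_\theta(u_i)$. The loss at $\theta_{\rm LS}$ is at most the loss at $\theta$. With Eq. (9), this gives

$$
\beta c^2|\theta_{\rm LS}-\theta|^2\le\frac1n\sum_i\Delta_i^2\le\frac2n\sum_i\delta P_i\Delta_i\le2|\theta_{\rm LS}-\theta|\sup|\eta| .
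$$

Sobolev's inequality bounds $\sup|\eta|^2$ by a constant times $\sum_{|\alpha|\le d}\int|\partial^\alpha\eta|^2$. Each integral has expectation $O(\sigma^2/n)$ by independence. This proves the bound, and the same estimate holds for $\nabla\eta$.

For interior $\theta$, expanding the stationarity condition of the fit gives $J_n(\theta_{\rm LS}-\theta)=\eta(\theta)+O(1/n)$ in probability. Here $J_n$ is the pixel average of $\nabla P_\theta\nabla P_\theta^T$, and its limit $J$ is invertible by (ii). For Gaussian noise, $\sqrt n(\theta_{\rm LS}-\theta)$ therefore tends to a normal vector with covariance $\sigma^2J^{-1}$, the inverse Fisher information per pixel.

(b) All residuals at $\theta$ have modulus at most $w/2$, so the same holds at $\theta_{\rm MM}$. By Eq. (9), for some $l$ and one choice of sign,

$$
c\,|\theta_{\rm MM}-\theta|\le\min_{u_i\in W_l}\big(w/2\pm\delta P_i\big).
$$

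The minimum of $r$ independent uniform variables on $[0,w]$ has second moment $2w^2/[(r+1)(r+2)]$. Summing over the $2L$ cases gives

$$
\mathbb E|\theta_{\rm MM}-\theta|^2\le\frac{4L\,w^2}{c^2\beta^2n^2}.
$$

For the lower bound, let $\ell$ be a local Lipschitz constant of the map in $\theta$. The data distributions of two devices have total variation distance at most $n\ell|\theta'-\theta|/w$. At separation $w/(2n\ell)$ this is at most $1/2$. For one of the two devices, any estimator then errs by at least half the separation with probability at least $1/4$. ∎

### C. Closed forms and comparison to perturbation theory

The analytic estimates in Ref. [2] require $g\ll|\omega_1-\omega_0|$ and give only $\omega_1$ and $g$. For $N=1$, the three spectra fixed by the map give all four parameters without that restriction. The traces and determinants of the $2\times2$ matrices $H$ and $H_2$ yield

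$$
\zeta={\rm Tr}H_2-{\rm Tr}H,\qquad g^2=\tfrac12\big(\zeta\,{\rm Tr}H-\det H_2\big).
$$

The numbers $z_0$ and $z_1$ are the roots of $z^2-z\,{\rm Tr}H+\det H+g^2$. In Ref. [2] the qubit frequency is known, which identifies $z_0$ whenever $\omega_1\ne\omega_0$. Taking the trace of Eq. (3) then gives

$$
\omega_1={\rm Re}\,z_1,\qquad
\kappa_1={\rm Tr}\Lambda-4\,{\rm Im\,Tr}H-{\rm Im}(2z_0-\zeta),\qquad
\gamma_1=-2\,{\rm Im}\,z_1-\kappa_1 .
$$

For general $N$, a closed form follows from different settings of the same two pulses. Let pulse A be long and weak. In the stationary state,

$$
\langle a\rangle=\epsilon\chi(\omega)+O(\epsilon^3),\qquad\langle n_0\rangle=\epsilon^2Q(\omega)+O(\epsilon^4).
$$

Both coefficients are accessible by population readout. Omitting pulse B gives $Q$. A pulse B of the form $\epsilon_B(e^{i\phi}a^\dagger+{\rm h.c.})$ contributes $-2\epsilon_B\,{\rm Im}(e^{-i\phi}\langle a\rangle)$ to the initial slope of $\langle n_0\rangle$, so varying $\phi$ gives $\chi$.

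**Theorem 3 (stationary response).** *For every $\theta\in\Omega$, the values of $\chi$ and $Q$ at any $2N+1$ distinct real frequencies determine all $\vec q_k$, as follows.*

1. *Obtain $H$ from Eq. (7) by rational interpolation.*
2. *Obtain weights $\alpha_0,\dots,\alpha_N$ from the linear equations*
$$
\frac{Q(\omega)}{|\chi(\omega)|^2}=\alpha_0+\sum_{k=1}^N\frac{\alpha_k\,g_k^2}{|\omega-z_k|^2}.\tag{10}
$$
3. *Solve the Lyapunov equation $i(HS-SH^\dagger)={\rm diag}(\alpha)$ for $S$. Then*
$$
\kappa_j=\frac{\alpha_j-\delta_{j0}}{S_{jj}},\qquad\gamma_j=2\Gamma_j-\kappa_j .\tag{11}
$$

*Proof.* All $\gamma_j$ are positive, so without a drive every state relaxes to $\rho_0$. The stationary state is therefore unique and analytic for small $\epsilon$. Excitation parity makes $\langle a\rangle$ odd and $\langle n_0\rangle$ even in $\epsilon$.

The first-order term of the state is $|\psi\rangle\langle v|+{\rm h.c.}$, with $\psi=(\omega-H)^{-1}e_0$. Its components are $\psi_0=\chi$ and $\psi_k=g_k\chi/(\omega-z_k)$, and $\chi\neq0$ for real $\omega$. The second-order one-excitation block obeys $\Lambda\varrho=i(e_0\psi^\dagger-\psi e_0^\dagger)$. Because $H\psi=\omega\psi-e_0$, the right side equals $-i(H\psi\psi^\dagger-\psi\psi^\dagger H^\dagger)$. Hence

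$$
\varrho=\psi\psi^\dagger+\int_0^\infty e^{-iHt}\,{\rm diag}(\kappa_j\varrho_{jj})\,e^{iH^\dagger t}\,dt .
$$

Put $K={\rm diag}(\kappa_j)$ and $F_{ij}=\int_0^\infty|(e^{-iHt})_{ij}|^2dt$. The diagonal of the last equation reads $\varrho_{ii}=|\psi_i|^2+\sum_j(FK)_{ij}\varrho_{jj}$.

The matrix $F$ is symmetric and nonnegative. Integrating the loss of norm under $e^{-iHt}$ gives $\sum_j2\Gamma_jF_{ij}=1$. Since $\kappa_j<2\Gamma_j$, every row sum of $FK$ is below one. It follows that

$$
Q=\varrho_{00}=\sum_j\alpha_j|\psi_j|^2,\qquad\alpha=(1-KF)^{-1}e_0,
$$

with all $\alpha_j\ge0$ and $\alpha_0\ge1$. This is Eq. (10).

The Lyapunov equation has the unique solution $S=\int_0^\infty e^{-iHt}{\rm diag}(\alpha)e^{iH^\dagger t}dt$. Thus $S_{jj}=(F\alpha)_j\ge F_{j0}$, which is positive because every $g_k\neq0$. The relation $\alpha=e_0+KF\alpha$ is then Eq. (11).

Finally, the difference of two functions of the form (7) has a numerator of degree at most $2N$. The same is true for the form (10) with $H$ fixed. Agreement at $2N+1$ frequencies therefore implies identity, and the distinct poles $z_k$ fix all coefficients. ∎

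The equation for $\varrho_{ii}$ is a stationary form of the known renewal equation for Haken–Strobl dephasing [17]. The feeding of a detuned mode by a dephased emitter is also known from cavity QED [18]. The step added here is the inversion (11), which makes the unknown rates enter linearly once $\alpha$ has been measured.

That step is stable. Since $F\ge0$, relative errors of at most $\delta<1$ in the $\alpha_j$ change each TLS dephasing rate by a relative amount of at most $2\delta/(1-\delta)$ at fixed $H$. This bound does not depend on $N$, the couplings or the detunings.

## IV. Discussion

For almost every device, a two-tone map contains all four parameters of every TLS, and a direct fit recovers them at the optimal statistical rate. The noise-free errors of the CNN in Ref. [2] are therefore not a limit of the two-tone protocol. The multi-TLS extraction problem posed there has a unique solution from the same kind of map, and an explicit solution from the stationary response.

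The results have four limitations.

- The constant in Theorem 2 and the required grid fineness depend on the device, and we have not evaluated them. They may be large for weakly coupled, distant or nearly degenerate TLSs. We therefore claim no numerical noisy MSE at the resolution used in Ref. [2]. The nine-pixel statement assumes exact data.
- The $1/n^2$ rate relies on the sharp edges of uniform noise. For shot noise, the relevant bound is Theorem 2(a).
- The fits (6) are nonconvex, and we give no bound on their running time. Theorem 3 needs only linear algebra and root finding, but it uses weak signals and an extrapolation in the drive amplitude.
- All statements assume the model (1), which omits spectral diffusion and interactions between TLSs.

A natural next step is to start the fit from the CNN output or from Eq. (11), and to compute the matrix $J$ numerically in order to choose the measurement window.
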